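\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{A short proof of the fourth-moment Berry--Esseen\\
inequality for Euclidean balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Zhilova's finite sample bound on the error of
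the normal approximation over all Euclidean balls, for sums of i.i.d.\ random
vectors with four moments. The constants are explicit, and the bound obtained
is smaller than the original one for every value of its parameters. The main
step is a dimension-free smoothing inequality with a Gaussian kernel. It rests
on the fact that every ball is a level set of the smoothed indicator of a
concentric ball. One Taylor expansion and Bergstr\"om's induction complete the
argument. No anti-concentration inequality, moment-matching construction,
coupling estimate or earlier Berry--Esseen theorem is needed.
\end{abstract}

\noindent\emph{MSC2020:} Primary 60F05; secondary 62E17.\\
\emph{Keywords:} multivariate Berry--Esseen inequality, dependence on
dimension, Euclidean balls, smoothing inequality, Gaussian noise sensitivity.

\section{Introduction}

Normal approximation over Euclidean balls was studied by Esseen \cite{Esseen}
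with Fourier methods. At the same time Bergstr\"om \cite{Bergstrom} treated
the multivariate central limit theorem by Gaussian convolution and induction
on the sample size. His method of compositions was developed further by
Sazonov \cite{Sazonov} and Senatov \cite{Senatov80}. Balls are of particular
statistical interest because they describe $\chi^2$-type tests and confidence
regions, where one needs to know how the error depends on both the dimension
$d$ and the sample size $n$.

We recall the bounds that are relevant here. Let
$S_n=n^{-1/2}\sum_{i=1}^nX_i$, where the $X_i$ are centered i.i.d.\ vectors in
$\R^d$, for the moment with identity covariance. Senatov \cite{Senatov83}
found an $O(n^{-1/2})$ estimate over balls whose main part is dimension-free,
and Bentkus \cite{Bentkus} proved the bound $C\,\E\|X_1\|^3/\sqrt n$ with an
absolute constant. Its typical size is $\sqrt{d^3/n}$. Zhilova
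\cite[Theorem~2.1]{Z22} showed that, given a fourth moment, the error is at
most
\begin{equation}\label{eq:rate}
 C\sqrt{\E\|X_1\|^4/n},
\end{equation}
which is typically of size $\sqrt{d^2/n}$. Her proof constructs auxiliary
summands that have a Gaussian component and share three moments with $X_i$. It
then applies the higher-order Berry--Esseen inequality of \cite{Z20}, which is
proved by extending Bentkus's argument and uses smooth cut-off functions and
Gaussian anti-concentration. Fang and Koike \cite{FK} obtained \eqref{eq:rate}
up to a logarithmic factor by Stein's method.

Two recent preprints contain stronger results. In \cite{Z26a}, Zhilova proves
\eqref{eq:rate} over all convex sets with $C<14.81$. That proof first treats
Rademacher sums on Parseval frames, using a Wasserstein bound, a coupling of
two blocks, adapted smoothing and a Gaussian perimeter estimate. It then
passes to general sums by random swaps and a Taylor expansion. In \cite{Z26b}
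she obtains sharp bounds over ellipsoids by summand replacement and Gaussian
convolution, together with estimates for Gaussian measures of neighborhoods of
ellipsoid boundaries. Among the recent works, this one is the closest to ours
in method. For a dimension-free third-moment bound over convex sets, see Ling
\cite{Ling}.

\subsection{Contribution and structure of the paper}

The contribution of this paper is a short and complete proof of
\cite[Theorem~2.1]{Z22}, with its stated constants and for an arbitrary
nonsingular covariance matrix. The inequality is not new: our
Theorem~\ref{thm:main} also follows from \cite{Z26a}. We do not recover the
wider classes of sets treated in \cite{Z26a,Z26b}.

The step that shortens the proof is the smoothing inequality in
Lemma~\ref{lem:smooth}. Its form is classical
\cite[Section~11]{BR}, but we have not seen its derivation from level sets and
noise sensitivity elsewhere. The other ingredients are known. The induction is
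Bergstr\"om's \cite{Bergstrom}, and it is based on Lindeberg's telescoping sum
\cite{Lindeberg}. The rotation argument in Lemma~\ref{lem:rotation} is Kane's
\cite{Kane}. The use of Hermite polynomials to bound a Taylor term by a
Frobenius norm appears in \cite[Lemma~4.3]{FR} and \cite{Z22}. All of these
are proved below in the form in which they are used.

Section~\ref{sec:bounds} states the results, and Section~\ref{sec:technique}
describes the method. Three lemmas are stated in Section~\ref{sec:lemmas}.
Section~\ref{sec:proofs} contains all the proofs.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm
of a matrix or tensor. For tensors, $\inner{\cdot}{\cdot}$ is the entrywise
inner product, $\|\cdot\|_{\F}$ is the associated norm, and $\|\cdot\|_{\max}$
is the largest modulus of an entry. The vectors $Z,Z'\sim\N(0,I_d)$ are
independent of each other and of everything else. Their density is $\varphi$,
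and $\varphi^{(k)}$ is the tensor of its $k$th derivatives.

Let $\B$ be the class of balls $B(t,r)=\{x:\|x-t\|\le r\}$ with $t\in\R^d$ and
$r\ge0$. For a finite signed measure $\mu$, put
$\|\mu\|_{\B}=\sup_{B\in\B}|\mu(B)|$, $\|\mu\|_{\TV}=|\mu|(\R^d)$ and
$\mu(f)=\int f\,d\mu$. Since $(\mu*\nu)(B)=\int\mu(B-x)\,\nu(dx)$ and
translates of balls are balls,
\begin{equation}\label{eq:conv}
 \|\mu*\nu\|_{\B}\le\|\mu\|_{\B}\,\|\nu\|_{\TV}.
\end{equation}
For random vectors with laws $\mathcal L(U)$ and $\mathcal L(V)$, set
$\Delta_{\B}(U,V)=\|\mathcal L(U)-\mathcal L(V)\|_{\B}$. This distance does
not change when $U$ and $V$ are multiplied by the same positive number.

\section{Approximation bounds}\label{sec:bounds}

Let $X_1,\dots,X_n$ be i.i.d.\ vectors in $\R^d$ with $\E X_1=0$,
$\E\|X_1\|^4<\infty$ and positive definite covariance matrix $\Sigma$. Let
$S_n=n^{-1/2}\sum_{i=1}^nX_i$ and $Z_\Sigma\sim\N(0,\Sigma)$, and denote
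\[
 Y=\Sigma^{-1/2}X_1,\qquad T=\E Y^{\otimes3},\qquad M_4=\E\|Y\|^4,\qquad
 \kappa=\|\Sigma\|\,\|\Sigma^{-1}\|.
\]
Note that $\kappa\ge1$ and $M_4\ge(\E\|Y\|^2)^2=d^2\ge1$.

\begin{theorem}\label{thm:main}
For all $d,n\ge1$,
\[
 \Delta_{\B}(S_n,Z_\Sigma)\le40\sqrt{\kappa M_4/n}.
\]
\end{theorem}

The original statement involves a parameter $\beta\in(0,1)$, the functions
\[
 h_2(\beta)=(1-\beta^2)^2\beta^{-4},\qquad
 h_1(\beta)=h_2(\beta)+(1-\beta^2)^{-1}\beta^{-4},
\]
and the quantity
\begin{equation}\label{eq:R3}
 R_3=\sup_{B\in\B}\Bigl\{-6^{-1/2}\,\E\int_{\beta^{-1}\Sigma^{-1/2}B}
 \inner{\varphi^{(3)}(x-\xi)}{T}\,dx\Bigr\}.
\end{equation}
In \cite{Z22}, the law of $\xi$ is the average of the laws of $n$ auxiliary
sums. Here $\xi$ may be any random vector. For a given $\xi$, the quantity
$R_3$ is a supremum of linear forms in $T$, so it is sublinear in $T$.

\begin{theorem}[{\cite[Theorem~2.1]{Z22}}]\label{thm:Z}
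For every $\beta\in(0,1)$ and every constant $C_{B,4}\ge9.5$,
\begin{align*}
 \Delta_{\B}(S_n,Z_\Sigma)
 &\le(\sqrt6\beta^3)^{-1}R_3\,n^{-1/2}\\
 &\quad+2C_{B,4}\,\kappa\,
 \bigl\{(h_1(\beta)+(4\beta^4)^{-1})M_4+d^2+2d\bigr\}^{1/2}n^{-1/2}\\
 &\quad+(2\sqrt6)^{-1}\bigl\{h_1(\beta)M_4+h_2(\beta)(d^2+2d)\bigr\}n^{-1}.
\end{align*}
Moreover, $0\le R_3\le\|T\|_{\F}\le d\|T\|$. If $T$ has $N$ nonzero entries,
then $R_3\le\|T\|_{\max}\sqrt N$, which is at most $\|T\|_{\max}d$ when
$N\le d^2$.
\end{theorem}

\begin{remark}
In \cite{Z22}, $C_{B,4}$ is $9.5$ times two absolute constants, each at least
$1$, which come from an anti-concentration inequality and a cut-off function.
Our proof shows that both can be replaced by $1$. It also shows that the first
and third terms can be dropped, and that $\kappa$ can be replaced by
$\sqrt\kappa$.
\end{remark}

\section{Proof technique}\label{sec:technique}

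After convolution with a Gaussian law, the difference between the law of one
summand and its normal counterpart is small in total variation. The third
order Taylor term is controlled by $\|T\|_{\F}$, and Bessel's inequality gives
$\|T\|_{\F}\le\sqrt{M_4}$. There is therefore no need to match third moments.
By \eqref{eq:conv}, this estimate can be multiplied by the error for a smaller
sample, which is what makes an induction possible.

The difficulty is to remove the Gaussian smoothing. The usual inequality
regards $\eps Z$ as a displacement of length $\eps\|Z\|\approx\eps\sqrt d$,
and so loses a factor $\sqrt d$. We avoid estimating this displacement. Given
a ball $A$, we smooth the indicator of a \emph{different} ball, chosen so that
the resulting function $g$ equals $3/4$ on the boundary of $A$. All the sets
$\{g>u\}$ are balls or empty. The levels $u>3/4$ thus cost a quarter of the
distance being estimated, and this cost can be absorbed. The levels $u<3/4$
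cost at most a multiple of the Gaussian mean of $g(1-g)$. That mean is the
probability that two noisy copies of a Gaussian vector fall on opposite sides
of a sphere, in a prescribed order. It is bounded independently of $d$ because
an ellipse can leave a ball at most twice.

\section{Statements used in the proofs}\label{sec:lemmas}

In the first two lemmas, $\eps,\sigma>0$, and $G$ is a Gaussian vector in
$\R^d$ whose covariance matrix has all eigenvalues at least $\sigma^2$.

\begin{lemma}[Noise sensitivity, after Kane \cite{Kane}]\label{lem:rotation}
For every $B\in\B$,
\[
 \P(G+\eps Z\in B,\ G+\eps Z'\notin B)\le\frac{\eps}{2\sigma}.
\]
\end{lemma}

\begin{lemma}[Smoothing inequality]\label{lem:smooth}
Let $W$ be any random vector in $\R^d$, and let
$\nu=\mathcal L(W)-\mathcal L(G)$. Then
\[
 \|\nu\|_{\B}\le2\,\|\nu*\N(0,\eps^2I_d)\|_{\B}+4\eps/\sigma.
\]
\end{lemma}

From now on, products and powers of measures are convolutions. We put
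$P=\mathcal L(X_1)$, $Q=\N(0,\Sigma)$, and $Q^s=\N(0,s\Sigma)$ for real
$s\ge0$.

\begin{lemma}[Replacement of one summand]\label{lem:one}
If $s\ge36M_4$, then
\[
 \|(P-Q)Q^s\|_{\TV}\le0.55\sqrt{M_4}\,s^{-3/2}.
\]
\end{lemma}

\section{Proofs for Sections \ref{sec:bounds} and \ref{sec:lemmas}}
\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:rotation}]
Write $G$ as the sum of an $\N(0,\sigma^2I_d)$ vector and an independent
Gaussian vector. Conditioning on the latter only moves the center of $B$, so
we may assume that $G\sim\N(0,\sigma^2I_d)$. Define
\[
 V(u)=\sqrt{\sigma^2+\eps^2}\,(Z\cos u+Z'\sin u),\qquad
 \theta=\arccos\frac{\sigma^2}{\sigma^2+\eps^2}.
\]
For every $u$, the Gaussian pairs $(V(u),V(u+\theta))$ and
$(G+\eps Z,G+\eps Z')$ have the same covariance and hence the same law.

Let $B=B(t,r)$. The function $u\mapsto\|V(u)-t\|^2$ is a trigonometric
polynomial of degree at most two, so it is constant or has at most four
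critical points on the circle $\R/2\pi\mathbb Z$. Hence $\{u:V(u)\in B\}$ is
the whole circle or a union of at most two closed arcs. If $V(u)\in B$ and
$V(u+\theta)\notin B$, then $u$ lies in the final portion of length $\theta$
of one of these arcs. Such $u$ form a set of measure at most $2\theta$.
Averaging over $u$ bounds the probability in question by
$2\theta/(2\pi)=\theta/\pi$. Finally,
\[
 \theta\le2\tan(\theta/2)=2\eps/\sqrt{2\sigma^2+\eps^2}\le\sqrt2\,\eps/\sigma,
\]
and $\sqrt2/\pi<1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Put $\Delta=\|\nu\|_{\B}$ and $\Delta_\eps=\|\nu*\N(0,\eps^2I_d)\|_{\B}$. Fix
a ball $A$ with center $t$, and let $D$ be either $A$ or its complement. Since
$\nu(\R^d)=0$, the supremum of $\nu(D)$ over all these choices is $\Delta$.

For $r>0$ consider
\[
 g(x)=\P\bigl(x+\eps Z\in B(t,r)\bigr).
\]
This is a function of $\rho=\|x-t\|$ that is nonincreasing and tends to $0$.
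Indeed, rotate $x-t$ to the first coordinate axis and condition on the other
coordinates of $Z$; the event then becomes empty or takes the form
$|\rho+\eps Z_1|\le a$, with $a$ not depending on $\rho$. For fixed $x$, the
value $g(x)$ increases continuously from $0$ to $1$ as $r$ runs over
$(0,\infty)$.

Let $f=g$ if $D=A$, and let $f=1-g$ otherwise. Choose $r$ so that $f=3/4$ on
the boundary of $A$. Then $f\ge3/4$ on $D$ and $f\le3/4$ off $D$, so
\begin{equation}\label{eq:sandwich}
 \tfrac34\Ind_D\le\min\{f,\tfrac34\}\le\tfrac34\Ind_D+4f(1-f).
\end{equation}
For $0<u<1$, either $\{f>u\}$ or its complement is a ball (open, closed or
empty). An open ball is an increasing union of closed ones, so
$|\nu(\{f>u\})|\le\Delta$. Also $|\nu(f)|=|\nu(g)|\le\Delta_\eps$. Therefore
\[
 \nu\bigl(\min\{f,\tfrac34\}\bigr)=\nu(f)-\int_{3/4}^1\nu(\{f>u\})\,du
 \le\Delta_\eps+\tfrac14\Delta.
\]
By Lemma~\ref{lem:rotation},
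\[
 \E f(G)(1-f(G))=\P\bigl(G+\eps Z\in B(t,r),\ G+\eps Z'\notin B(t,r)\bigr)
 \le\eps/(2\sigma).
\]
Apply the left inequality in \eqref{eq:sandwich} to $W$ and the right one to
$G$. Together with the last two displays, this gives
\[
 \tfrac34\nu(D)\le\Delta_\eps+\tfrac14\Delta+2\eps/\sigma.
\]
Taking the supremum over $D$ yields $\Delta/2\le\Delta_\eps+2\eps/\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Let $A$ be a symmetric tensor of order $k$. In multi-index notation,
$\inner{\varphi^{(k)}}{A}
=(-1)^k\varphi\sum_{|\alpha|=k}(k!/\alpha!)A_\alpha H_\alpha$, where the
Hermite polynomials $H_\alpha$ are orthogonal under $\varphi$ and
$\E H_\alpha(Z)^2=\alpha!$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:hermite}
 \int\bigl|\inner{\varphi^{(k)}(x)}{A}\bigr|\,dx
 \le\Bigl(\sum_{|\alpha|=k}\frac{(k!)^2}{\alpha!}A_\alpha^2\Bigr)^{1/2}
 =\sqrt{k!}\,\|A\|_{\F}.
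\end{equation}

The map $x\mapsto(s\Sigma)^{-1/2}x$ preserves total variation and sends
$(P-Q)Q^s$ to the signed measure with density
\[
 p(x)=\E\varphi(x-Y/\sqrt s)-\E\varphi(x-Z/\sqrt s).
\]
Expand both terms by Taylor's formula,
\[
 \varphi(x+h)=\sum_{j=0}^3\frac{\inner{\varphi^{(j)}(x)}{h^{\otimes j}}}{j!}
 +\frac16\int_0^1(1-\tau)^3
 \inner{\varphi^{(4)}(x+\tau h)}{h^{\otimes4}}\,d\tau.
\]
By \eqref{eq:hermite}, the remainder has $L^1(dx)$ norm at most
$\|h\|^4/\sqrt{24}$. In $p$, the terms with $j\le2$ cancel, and the terms with
$j=3$ leave $-s^{-3/2}\inner{\varphi^{(3)}(x)}{T}/6$. Using
\eqref{eq:hermite} again,
\[
 \int|p(x)|\,dx\le\frac{\|T\|_{\F}}{\sqrt6\,s^{3/2}}
 +\frac{M_4+\E\|Z\|^4}{\sqrt{24}\,s^2}.
\]
Here $\E\|Z\|^4=d^2+2d\le3M_4$. The coordinates $Y_1,\dots,Y_d$ of $Y$ are
orthonormal in $L^2(\P)$, so Bessel's inequality gives
\[
 \|T\|_{\F}^2=\sum_{i,j}\sum_k\bigl(\E\,Y_iY_jY_k\bigr)^2
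 \le\sum_{i,j}\E(Y_iY_j)^2=M_4.
\]
Thus $\int|p|\le6^{-1/2}(1+2\sqrt{M_4/s})\sqrt{M_4}\,s^{-3/2}$. For
$s\ge36M_4$, the numerical factor is at most $4/(3\sqrt6)<0.55$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
 \Delta_k=\|P^k-Q^k\|_{\B},\qquad K=40\sqrt{\kappa M_4},\qquad b=36M_4.
\]
By scaling, $\Delta_n=\Delta_{\B}(S_n,Z_\Sigma)$. We prove
$\Delta_n\le K/\sqrt n$, assuming that $\Delta_k\le K/\sqrt k$ for
$1\le k<n$. For $n=1$ the assumption is vacuous, and the argument applies with
the sums over $1\le k\le n-1$ empty.

Apply Lemma~\ref{lem:smooth} to $\nu=P^n-Q^n$ with
$\sigma^2=n/\|\Sigma^{-1}\|$ and $\eps^2=b\|\Sigma\|$. The law
$\N(0,\eps^2I_d)$ is the convolution of $Q^b$ with the probability measure
$\N(0,\eps^2I_d-b\Sigma)$. Hence, by \eqref{eq:conv},
\begin{equation}\label{eq:step}
 \Delta_n\le2\,\|(P^n-Q^n)Q^b\|_{\B}+24\sqrt{\kappa M_4/n}.
\end{equation}
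In the telescoping sum $P^n-Q^n=\sum_{k=0}^{n-1}P^k(P-Q)Q^{n-1-k}$, substitute
$P^k=Q^k+(P^k-Q^k)$. This gives Bergstr\"om's identity
\[
 (P^n-Q^n)Q^b=n(P-Q)Q^{n-1+b}+\sum_{k=1}^{n-1}(P^k-Q^k)(P-Q)Q^{n-1-k+b}.
\]
By \eqref{eq:conv}, Lemma~\ref{lem:one} and the induction hypothesis,
\[
 \|(P^n-Q^n)Q^b\|_{\B}\le0.55\sqrt{M_4}\,
 \Bigl\{n^{-1/2}+K\sum_{k=1}^{n-1}k^{-1/2}(n-1-k+b)^{-3/2}\Bigr\}.
\]
Let $L=n-2+b$, so that $L\ge n$. The $k$th term of the last sum is at most
$x^{-1/2}(L-x)^{-3/2}$ for $k-1<x\le k$. The sum is therefore at most
\[
 \int_0^{n-1}\frac{dx}{x^{1/2}(L-x)^{3/2}}
 =\frac2L\sqrt{\frac{n-1}{b-1}}\le\frac{2}{\sqrt{35M_4\,n}}.
\]
Inserting these estimates into \eqref{eq:step}, we obtain
\[
 \sqrt n\,\Delta_n\le1.1\sqrt{M_4}+\frac{2.2}{\sqrt{35}}\,K+24\sqrt{\kappa M_4}
 \le(1.1+14.9+24)\sqrt{\kappa M_4}=K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
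Taking a ball of radius zero in \eqref{eq:R3} shows that $R_3\ge0$, so all
three terms of the asserted bound are nonnegative. Since
$(1-\beta^2)\beta^4\le4/27$, we have $h_1(\beta)\ge27/4$. The second term
alone is thus at least
\[
 19\kappa\sqrt{27M_4/(4n)}>49\sqrt{\kappa M_4/n},
\]
and the inequality follows from Theorem~\ref{thm:main}.

The bound $R_3\le\|T\|_{\F}$ follows from \eqref{eq:hermite} with $k=3$. Each
of the $d^2$ vectors $(T_{ijk})_{k=1}^d$ has length at most $\|T\|$, so
$\|T\|_{\F}\le d\|T\|$. Finally, $\|T\|_{\F}^2\le N\|T\|_{\max}^2$.
\end{proof}

\end{document}
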